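\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sub}{\subseteq}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{A Henkin-style completeness proof for\\
first-order consequences in independence logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hannula \cite{H} gave a system of natural deduction that derives exactly the
first-order consequences of any set of independence logic sentences. His proof
passes through infinitary game expressions, their finite approximations and
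recursively saturated models. We prove the same theorem, for the same system
and over any vocabulary, using none of these. One short induction gives the
normal form, and a list of Henkin witnesses gives the countermodel.
\end{abstract}

\section{Introduction}

Independence logic, due to Gr\"adel and V\"a\"an\"anen \cite{GV}, adds to
first-order logic the atoms
\[ t_1\perp_{t_3}t_2 . \]
Such an atom says that, once the value of $t_3$ is known, the value of $t_1$
tells nothing more about the value of $t_2$. Like dependence logic \cite{V},
the logic is interpreted over sets of assignments. The sentences of both logics
have the expressive power of existential second-order logic, so neither has an
effective complete proof system.

The relation $T\models\phi$ can nevertheless be axiomatized when $\phi$ is
first-order. Kontinen and V\"a\"an\"anen \cite{KV} did this for dependence
logic and Hannula \cite{H} for independence logic. Both follow a method of
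Barwise \cite{B}. A sentence is put in normal form and matched with an
infinitary game expression. The finite approximations of that expression are
derived in the system, and they are shown to imply the sentence in countable
recursively saturated models. Yang's treatment of inclusion logic \cite{Yinc}
takes the same route, and her extension to negatable consequences \cite{Yneg}
builds on the theorems of \cite{KV,H}. For one extension of dependence logic,
Engstr\"om, Kontinen and V\"a\"an\"anen \cite{EKV} avoid approximations, but
they do so by adding a rule that introduces Skolem functions.

In this article we prove Hannula's theorem directly, leaving his rules as they
are. A sentence $\sigma$ in normal form asserts that there is a relation with
three first-order properties. We use a formula $\sigma_n$ saying that such a
relation can be chosen to contain $n$ given tuples. Each of the three
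properties corresponds to a derivation of a few lines from $\sigma_n$, and
these derivations are all that a Henkin construction needs. We also shorten the
derivation of the normal form. Instead of first reaching a prenex form, then
normalizing its matrix and then reordering its prefix, we use a single
induction that counts universal quantifiers.

Several ingredients come from earlier work. The rules, the shape of the normal
form and the equivalences of Lemma~\ref{equiv} are Hannula's, and
Lemma~\ref{rows} isolates, for one tuple at a time, the uses of the rules in
his derivation of the approximations. We prove all of these here. Inclusion
atoms are also used to name the tuples of a team in \cite{HK,KY}. The
witnessing formulas are those of Henkin \cite{Hen} and Hasenjaeger \cite{Has}.
The results we quote are the completeness and compactness of first-order logic,
the Tarski--Vaught test, and Galliani's definition of inclusion atoms, on which
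the formulation of the system depends.

Section~\ref{pre} fixes the semantics, Section~\ref{sys} states the rules and
Section~\ref{sound} proves them sound. The completeness proof occupies
Sections~\ref{complete} and~\ref{back}. We close with an example and two
questions.

\section{Preliminaries}\label{pre}

A letter may denote a variable or a tuple of variables, and $xy$ is the
concatenation of $x$ and $y$. Equality of tuples is the conjunction of the
equalities of their entries. Tuples and conjunctions may be empty, and an empty
conjunction counts as true. In a substitution $A(t/x)$ no variable of $t$ may
become bound.

The formulas of independence logic $\I$ are built with
$\wedge,\vee,\exists,\forall$ from first-order formulas and atoms
$t_1\perp_{t_3}t_2$, where the $t_i$ are tuples of terms. An empty $t_3$ is
omitted. Negation applies only to first-order formulas, and is evaluated by
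pushing it to the atoms. For first-order formulas, $\alpha\to\beta$ means
$\neg\alpha\vee\beta$. The set of free variables of $A$ is $\Fr(A)$.

A \emph{team} $X$ of a model $M$ is a set of assignments into $M$ with a common
finite domain $\Dom(X)$. We write $s(t)$ for the value of $t$ under $s$, and
$X(t)=\{s(t)\mid s\in X\}$. If $F$ maps each $s\in X$ to a nonempty subset of
$M$, then $X(F/x)=\{s(a/x)\mid s\in X,\ a\in F(s)\}$. When $F$ is constantly
$M$ we write $X(M/x)$.

\begin{definition}
Fix $M$. For $\Fr(A)\sub\Dom(X)$, the relation $X\models A$ is defined by the
following clauses.
\begin{enumerate}
\item $X$ satisfies a first-order literal iff every $s\in X$ does.
\item $X\models t_1\perp_{t_3}t_2$ iff for all $s,s'\in X$ with
$s(t_3)=s'(t_3)$ some $s''\in X$ has $s''(t_1t_3)=s(t_1t_3)$ and
$s''(t_2)=s'(t_2)$.
\item $X\models A\wedge B$ iff $X\models A$ and $X\models B$.
\item $X\models A\vee B$ iff $X=Y\cup Z$ for some $Y\models A$ and
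$Z\models B$.
\item $X\models\exists xA$ iff $X(F/x)\models A$ for some $F$.
\item $X\models\forall xA$ iff $X(M/x)\models A$.
\end{enumerate}
A sentence is true in $M$ if $\{\emptyset\}$ satisfies it. We write
$T\models A$ if, in every model, every team that satisfies $T$ and whose domain
includes $\Fr(A)$ satisfies $A$.
\end{definition}

For a tuple $x$ disjoint from $\Dom(X)$, an \emph{$x$-extension} of $X$ is a
team on $\Dom(X)\cup x$ whose restriction to $\Dom(X)$ is $X$. Thus
$X\models\exists xA$ iff some $x$-extension of $X$ satisfies $A$. The next
facts are standard; see \cite{G}.

\begin{proposition}\label{basic}
\begin{enumerate}[(a)]
\item The empty team satisfies every formula.
\item (Flatness) $X$ satisfies a first-order formula iff every $s\in X$ does.
\item (Locality) Let $x$ be a tuple of distinct variables that includes
$\Fr(A)$. Then $X\models A(t/x)$ iff the team $\{x\mapsto a\mid a\in X(t)\}$
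satisfies $A$. In particular, whether $X\models A$ depends only on the
restriction of $X$ to $\Fr(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each is an induction on the formula. In (c), the map
$s\mapsto(x\mapsto s(t))$ takes the first team onto the second and respects the
values of terms. Splittings and choices of witnesses are carried forward along
it by images, and backward by preimages.
\end{proof}

For tuples of terms of equal length, $t_1\sub t_2$ abbreviates
\begin{multline*}
\forall v_1\forall v_2\forall z\,\bigl((z\ne t_1\wedge z\ne t_2)\vee
(v_1\ne v_2\wedge z\ne t_2)\\
\vee((v_1=v_2\vee z=t_2)\wedge z\perp v_1v_2)\bigr),
\end{multline*}
where $v_1,v_2$ and the tuple $z$ are new. We use this formula only through the
rules below and the following result.

\begin{proposition}[Galliani \cite{G}]\label{inc}
$X\models t_1\sub t_2$ iff $X(t_1)\sub X(t_2)$.
\end{proposition}

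Let $\iota$ be an atom $u\perp_w v$ whose arguments are taken from a tuple $x$
of distinct variables. For tuples $x_0,x_1,x_2$ as long as $x$, put
\[ \pi_\iota(x_0,x_1,x_2):=(w_0=w_1\to u_0v_1w_0=u_2v_2w_2), \]
where $u_i=u(x_i/x)$, and likewise for $v_i$ and $w_i$. The truth condition of
the atom can then be written as follows:
\begin{equation}\label{pi}
X\models\iota\iff\text{for all }a_0,a_1\in X(x)\text{ some }a_2\in X(x)
\text{ satisfies }\pi_\iota(a_0,a_1,a_2).
\end{equation}

\section{Hannula's system of natural deduction}\label{sys}

We recall the system of \cite{H}, keeping its numbering. It has the usual
introduction and elimination rules for $\wedge,\vee,\neg,\forall,\exists$, with
the usual conditions on variables. Here $\neg$E is the elimination of double
negation. There are three restrictions.
\begin{itemize}
\item In $\vee$E, the conclusion and the undischarged assumptions of the two
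subderivations are first-order.
\item In $\neg$I, the discharged formula, the contradiction and all
undischarged assumptions are first-order.
\item $\neg$E and $\forall$E apply to first-order formulas only.
\end{itemize}
For inclusion there are \emph{reflexivity}, $t\sub t$; \emph{transitivity},
from $t_0\sub t_1$ and $t_1\sub t_2$ infer $t_0\sub t_2$; and
\emph{projection and permutation}, from $t_1\dots t_n\sub t'_1\dots t'_n$ infer
$t_{i_1}\dots t_{i_l}\sub t'_{i_1}\dots t'_{i_l}$. The remaining rules are
these.

\begin{enumerate}
\item From $A\vee B$ and a derivation of $C$ from $B$ whose other assumptions
are first-order, infer $A\vee C$, discharging $B$.

\item From $B\vee A$ infer $A\vee B$. From $(A\vee B)\vee C$ infer
$A\vee(B\vee C)$.

\item From $\forall xA\vee B$ infer $\forall x((A\wedge x\perp y)\vee B)$,
where $x\notin\Fr(B)$ and $y$ lists $\Fr(A\vee B)-\{x\}$.

\item From $\exists xA\vee B$ infer $\exists x(A\vee B)$, where
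$x\notin\Fr(B)$.

\item From $\forall xA$ and a derivation of $B$ from $A(y/x)$, infer
$\forall yB$, discharging $A(y/x)$. The variable $y$ is free neither in
$\forall xA$ nor in the other assumptions of that derivation.

\item For $i=0,1$ let $A_i=\exists x_i(I_i\wedge C_i)$, where $C_i$ is
first-order, $I_i$ is a conjunction of independence atoms with arguments from
the tuple $x_i$, and no variable of $x_i$ occurs in $A_{1-i}$. From
$A_0\vee A_1$ infer
\begin{multline*}
\forall a\forall b\,\exists x_0x_1z_0z_1r\,\bigl(I_0^r\wedge I_1^r\wedge
z_0\perp z_0\wedge z_1\perp z_1\wedge(z_0\ne z_1\vee a=b)\\
\wedge((C_0\wedge r=z_0)\vee(C_1\wedge r=z_1))\bigr).
\end{multline*}
Here $a,b,z_0,z_1,r$ are new variables, and $I_i^r$ is $I_i$ with each
$u\perp_wv$ replaced by $u\perp_{wr}v$.

\item From $\exists x\forall yA$ infer
$\forall y\exists x(A\wedge x\perp_zy)$, where $x,y$ are distinct variables and
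$z$ lists $\Fr(A)-\{x,y\}$.

\item From $y\sub x$ and a first-order $A$ infer $A(y/x)$, where $x$ and $y$
are tuples of distinct variables and $x$ lists $\Fr(A)$.

\item From an atom $\iota$ as in \eqref{pi}, $x_0\sub x$ and $x_1\sub x$, infer
$\exists x_2(x_2\sub x\wedge\pi_\iota(x_0,x_1,x_2))$, where $x_2$ is new.

\item From $\forall x\exists y(A\wedge B)$ infer
\[ \forall x\exists y\bigl(B\wedge\forall u\exists v\exists x'\exists y'
(A(uv/xy)\wedge x'y'=xy\wedge x'y'\sub uv)\bigr). \]
Here $xy$ lists $\Fr(A)$, the variables of $xyuvx'y'$ are distinct, $u$ and
$x'$ are as long as $x$, and $v$ and $y'$ are as long as $y$.

\item[11--14.] For variables $x,y$: the axiom $x=x$; from $x=y$ infer $y=x$;
from $x=y$ infer $t(x/y)=t$; from $A\wedge x=y$ infer $A(x/y)$.
\end{enumerate}

We write $\vdash$ for derivability in this system. The next lemma will mostly
be used without mention.

\begin{lemma}\label{struct}
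\begin{enumerate}[(a)]
\item If $\Gamma\vdash A$ and $\Delta,A\vdash B$, then $\Gamma,\Delta\vdash B$.
\item Every classically valid inference between first-order formulas is
derivable.
\item If $\Gamma,A\vdash B$ and $x$ is not free in $\Gamma$, then
$\Gamma,QxA\vdash QxB$ for $Q\in\{\forall,\exists\}$.
\item If $A\vdash B$, then $A\circ C\vdash B\circ C$ and
$C\circ A\vdash C\circ B$ for $\circ\in\{\wedge,\vee\}$.
\item Formulas that differ only in the names of their bound variables are
derivable from each other.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Stacking the two derivations could violate a side condition. Instead, infer
$\exists wA$ for a new $w$ and apply $\exists$E.
(b) On first-order formulas the restrictions are void, and the equality axioms
for terms follow from rules 11--14 by $\forall$I and $\forall$E. So G\"odel's
completeness theorem applies.
(c) Use rule 5 with $y=x$, or $\exists$I and $\exists$E.
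(d) Use the conjunction rules, or rule 1 and commutation.
(e) An outermost quantifier is renamed by rule 5, or by $\exists$I and
$\exists$E. Parts (b)--(d) give the general case.
\end{proof}

\section{The Soundness Theorem}\label{sound}

Three of the rules will be needed as equivalences.

\begin{lemma}\label{equiv}
In rules 3, 6 and 7, the premise and the conclusion have the same free
variables and are satisfied by the same teams.
\end{lemma}

\begin{proof}
The first claim is clear. By locality it suffices to consider a team $X$ whose
domain consists of these free variables.

\emph{Rule 3.} If $X=Y\cup Z$ witnesses the premise, then
$Y(M/x)\cup Z(M/x)$ witnesses the conclusion. Conversely, let
$X(M/x)=Y'\cup Z'$ with $Y'\models A\wedge x\perp y$ and $Z'\models B$. Let
$Y,Z$ be the restrictions of $Y',Z'$ to $y$, so that $X=Y\cup Z$ and
$Z\models B$. The atom says that $Y'=\{s(a/x)\mid s\in Y,\ a\in N\}$ for some
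$N\sub M$. If $N=M$, then $Y\models\forall xA$. Otherwise take $a\notin N$.
Then $s(a/x)\in Z'$ for every $s\in X$, so $Z=X$ and the splitting
$\emptyset\cup X$ witnesses the premise.

\emph{Rule 7.} An $x$-extension of $X(M/y)$ satisfies $x\perp_zy$ iff, over
each $s\in X$, the values of $xy$ form a product $F(s)\times M$. These teams
are exactly the teams $X(F/x)(M/y)$. Both formulas say that one of them
satisfies $A$.

\emph{Rule 6.} If $|M|=1$, all independence atoms are true, and both formulas
are equivalent to $\exists x_0C_0\vee\exists x_1C_1$. Let $|M|>1$ and
$X\ne\emptyset$. Observe that a team satisfies $I_i^r$ iff, for each $c\in M$,
its part where $r=c$ satisfies $I_i$.

Suppose $X=X_0\cup X_1$, and let $W_i$ be an $x_i$-extension of $X_i$
satisfying $I_i\wedge C_i$. Fix $c_0\ne c_1$ in $M$. Extend $W_i$ by giving
$ab$ all values, $x_{1-i}$ one fixed value, and $z_0z_1r$ the value
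$c_0c_1c_i$. The resulting team satisfies $I_i\wedge C_i$ by locality, and it
satisfies $I_{1-i}$ because $x_{1-i}$ is constant. So the union of the two
teams witnesses the conclusion.

Conversely, let $W$ witness the conclusion. In $W$ the variables $z_0,z_1$ have
constant values $c_0,c_1$. These differ, since $a\ne b$ somewhere in $W$. Hence
the parts $W_i=\{s\in W\mid s(r)=c_i\}$ cover $W$, and
$W_i\models I_i\wedge C_i$. Their restrictions to $\Dom(X)$ cover $X$ and
satisfy $A_0$ and $A_1$ respectively.
\end{proof}

\begin{proposition}\label{soundness}
If $T\vdash A$, then $T\models A$.
\end{proposition}

\begin{proof}
We use induction on derivations. By locality we may add to the domain of the
team $X$, or remove from it, any variables not free in the formulas at hand.
Rules 3, 6 and 7 are covered by Lemma~\ref{equiv}. The conjunction rules,
$\vee$I, rule 2 and the three rules for inclusion are immediate from
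Propositions~\ref{basic}(a) and~\ref{inc}. The rules $\neg$I, $\neg$E,
$\forall$E and 11--13 involve only first-order formulas and follow from
flatness. The rule $\exists$I and rule 14 follow from
Proposition~\ref{basic}(c).

\emph{$\vee$E and rule 1.} The side assumptions are first-order, so they hold
in both parts of the splitting, and the induction hypothesis applies there. In
$\vee$E the first-order conclusion passes to the union.

\emph{$\forall$I, $\exists$E and rule 5.} The quantified variable is not free
in the side assumptions, so they remain true when it receives new values. Apply
the induction hypothesis to $X(M/x)$, $X(F/x)$ and $X(M/y)$ respectively. In
$\exists$E locality brings the conclusion back to $X$. In rule 5 it shows that
$X(M/y)\models A(y/x)$.

\emph{Rule 4.} If $Y'$ is an $x$-extension of $Y$, then $Y'\cup Z(M/x)$ is an
$x$-extension of $Y\cup Z$.

\emph{Rule 8.} Every tuple of $X(x)$ satisfies $A$, and $X(y)\sub X(x)$.

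\emph{Rule 9.} For $s\in X$, both $s(x_0)$ and $s(x_1)$ lie in $X(x)$. Choose
the value of $x_2$ by \eqref{pi}.

\emph{Rule 10.} Let $X\ne\emptyset$, let $W$ witness the premise, and put
$R=W(xy)$. For the new conjunct we may restrict $W$ to $xy$. Extend each of its
assignments by all tuples of $R$ as values of $uv$. This is a $v$-extension of
$W(M/u)$, since every possible value of $x$ begins a tuple of $R$. It satisfies
$A(uv/xy)$ and $xy\sub uv$, since $xy$ and $uv$ both range over $R$. Finally
let $x'y'$ copy $xy$.
\end{proof}

\section{The Completeness Theorem}\label{complete}

\subsection{The roadmap}

\begin{enumerate}
\item Every sentence derives an equivalent sentence
$\sigma=\forall x\exists y(I\wedge\theta)$, with $I$ a conjunction of
independence atoms and $\theta$ first-order. Such a sentence asserts that there
is a relation $R$ with three first-order properties.
\item Inclusion atoms let us name tuples of $R$ inside a derivation. Each of
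the three properties becomes a derived rule about the named tuples.
\item If $\sigma\nvdash\phi$, these rules let us add witnesses one at a time
while staying consistent with $\neg\phi$. The named tuples then supply both the
model and the relation $R$.
\end{enumerate}

\subsection{From a formula to its normal form}

Write $A\rhd B$ if $A\vdash B$, $B\models A$ and $\Fr(A)=\Fr(B)$. By soundness,
$A$ and $B$ are then equivalent. By Lemma~\ref{struct}, the relation $\rhd$ is
transitive and is preserved by $\wedge,\vee,\exists,\forall$. By
Lemma~\ref{equiv}, rules 3, 6 and 7 are instances of it.

A formula is \emph{$k$-normal} if it has the form
$\forall x\exists y(I\wedge\theta)$, where the variables of $xy$ are distinct,
$x$ has length $k$, $I$ is a conjunction of independence atoms with arguments
from $y$, and $\theta$ is first-order. Let $\Norm_k$ be the set of formulas $A$
such that $A\rhd B$ for some $k$-normal $B$.

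\begin{proposition}\label{nf}
Every formula of $\I$ belongs to some $\Norm_k$.
\end{proposition}

\begin{proof}
It is enough to prove the five statements below. In (ii)--(v) we assume
$A\in\Norm_k$ and $B\in\Norm_l$. We may take $A$ and $B$ themselves to be
$k$-normal and $l$-normal, with new and distinct bound variables.

(i) \emph{First-order formulas and independence atoms are in $\Norm_0$.}
First-order formulas are $0$-normal. For atoms, $\exists$I and locality give
\[ t_1\perp_{t_3}t_2\ \rhd\
\exists y_1y_2y_3\,(y_1\perp_{y_3}y_2\wedge y_1y_2y_3=t_1t_2t_3). \]

(ii) \emph{$\forall xA\in\Norm_{k+1}$.} This is immediate.

(iii) \emph{$A\wedge B\in\Norm_{k+l}$.} If $x\notin\Fr(D)$, then
$QxC\wedge D\rhd Qx(C\wedge D)$ by Lemma~\ref{struct}(c) and locality. Pull out
the universal quantifiers of $A$ and $B$, then their existential quantifiers,
and regroup the conjuncts.

(iv) \emph{$\exists xA\in\Norm_k$.} We use induction on $k$, the case $k=0$
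being immediate. If $A=\forall yA'$, rule 7 gives
\[ \exists xA\ \rhd\ \forall y\exists x(A'\wedge\iota) \]
for an atom $\iota$. By (i) and (iii), $A'\wedge\iota\in\Norm_{k-1}$. Apply the
induction hypothesis and then (ii).

(v) \emph{$A\vee B\in\Norm_{k+l+2}$.} We use induction on $k+l$. If $k=l=0$,
rule 6 applies, and its conclusion is $2$-normal. Otherwise, by commutation, we
may assume $k>0$, say $A=\forall xA'$. Rule 3 gives
\[ A\vee B\ \rhd\ \forall x((A'\wedge\iota)\vee B) \]
for an atom $\iota$. Again $A'\wedge\iota\in\Norm_{k-1}$, and the induction
hypothesis and (ii) finish the proof.
\end{proof}

In particular, for every sentence $\tau$ there is a sentence
\begin{equation}\label{sigma}
\sigma=\forall x\exists y\,A,\qquad A=I\wedge\theta,
\end{equation}
with $\tau\rhd\sigma$ and with $I$ and $\theta$ as above. Put $z=xy$. Adding
vacuous quantifiers and the conjunct $z=z$, we may assume that $x$ and $y$ are
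nonempty and that $z$ lists $\Fr(\theta)$. We then call $\sigma$ a
\emph{normal sentence}. By flatness and \eqref{pi}, $\sigma$ is true in $M$ iff
some relation $R$ on $M$ satisfies
\begin{enumerate}[(R1)]
\item $\forall z\,(R(z)\to\theta)$,
\item $\forall x\exists y\,R(xy)$,
\item $\forall z_0\forall z_1\bigl(R(z_0)\wedge R(z_1)\to
\exists z_2(R(z_2)\wedge\pi_\iota(z_0,z_1,z_2))\bigr)$ for each atom $\iota$ of
$I$.
\end{enumerate}

\subsection{Derivation of the formulas $\sigma_n$}

Fix a normal sentence \eqref{sigma}. For tuples $r_1,\dots,r_m$ as long as $z$,
put
\[ \sigma[r_1,\dots,r_m]:=\forall u\exists v\,
(A(uv/xy)\wedge r_1\sub uv\wedge\dots\wedge r_m\sub uv), \]
where $uv$ is new. Informally, this says that $R$ can be chosen to contain all
values of $r_1,\dots,r_m$. Take pairwise disjoint copies $z_n=x_ny_n$ of $z$,
for $n\ge0$, made of new variables, and call them \emph{rows}. Put
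\[ \sigma_n:=\sigma[z_0,\dots,z_{n-1}],\qquad
B_n:=\bigwedge_{i<n}z_i\sub z. \]
Up to renaming bound variables, $\sigma_n$ is
$\forall x\exists y(A\wedge B_n)$ and $\sigma_0$ is $\sigma$. The three parts of
the next lemma correspond to (R1), (R2) and (R3).

\begin{lemma}\label{rows}
For every $n$,
\begin{enumerate}[(a)]
\item $\sigma_{n+1}\vdash\theta(z_n/z)$,
\item $\sigma_n\vdash\forall x_n\exists y_n\,\sigma_{n+1}$,
\item $\sigma_n\vdash\forall x\exists y\exists z_n
(\pi_\iota(z_j,z_k,z_n)\wedge\sigma_{n+1})$ for all $j,k<n$ and all atoms
$\iota$ of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work under quantifiers by Lemma~\ref{struct}(c). In the conclusion of rule
10, rules 12 and 14 turn $x'y'\sub uv$ into $xy\sub uv$, and $\exists$E then
removes $x'y'$. So for every formula $B$,
\begin{equation}\label{reopen}
\forall x\exists y(A\wedge B)\vdash\forall x\exists y(B\wedge\sigma[z]).
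\end{equation}
Also, $z_i\sub z$ and $z\sub uv$ give $z_i\sub uv$ by transitivity. So for
every $m$,
\begin{equation}\label{move}
B_m\wedge\sigma[z]\ \vdash\ \sigma[z_0,\dots,z_{m-1},z]\ \vdash\ \sigma_m .
\end{equation}

(a) Rule 8 gives $A\wedge B_{n+1}\vdash\theta(z_n/z)$. Hence
$\sigma_{n+1}\vdash\forall x\exists y\,\theta(z_n/z)$. This formula is
first-order, and its prefix $\forall x\exists y$ is vacuous.

(b) By \eqref{reopen} with $B=B_n$ and by \eqref{move},
$\sigma_n\vdash\forall x\exists y\,\sigma[z_0,\dots,z_{n-1},z]$. Rename the
bound tuple $z$ to $z_n$.

(c) Let $\pi=\pi_\iota(z_j,z_k,z_n)$ and $B=\exists z_n(\pi\wedge B_{n+1})$.
Rule 9, applied to $\iota$, $z_j\sub z$ and $z_k\sub z$, yields
$\exists z_n(z_n\sub z\wedge\pi)$. Since $z_n$ is not free in $B_n$, it follows
that $A\wedge B_n\vdash A\wedge B$. By \eqref{reopen},
$\sigma_n\vdash\forall x\exists y(B\wedge\sigma[z])$. Since $z_n$ is not free
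in $\sigma[z]$, \eqref{move} with $m=n+1$ gives
$B\wedge\sigma[z]\vdash\exists z_n(\pi\wedge\sigma_{n+1})$.
\end{proof}

\section{Back from the formulas $\sigma_n$}\label{back}

We use the Tarski--Vaught test \cite{TV} in the following form. Let $N$ be a
nonempty subset of a model $M$. Suppose that every first-order formula in one
free variable, with parameters in $N$, that is satisfied by an element of $M$
is satisfied in $M$ by an element of $N$. Then $N$ is the domain of an
elementary substructure of $M$.

\begin{proposition}\label{model}
Let $\sigma$ be a normal sentence and $\phi$ a first-order sentence. If
$\sigma\nvdash\phi$, then $\phi$ is false in some model of $\sigma$.
\end{proposition}

\begin{proof}
We may work in the finite vocabulary of $\sigma$ and $\phi$. A \emph{task} is
either a first-order formula $\psi$ whose free variables belong to $x$ or to
the rows, or a triple $(\iota,j,k)$, where $\iota$ is an atom of $I$ and
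$j,k\ge0$. There are countably many tasks, and each refers to finitely many
rows. List them all, repeating the task $x=x$ where necessary, so that task $n$
refers only to rows $z_i$ with $i<n$. Put
\[
\eta_n:=\begin{cases}
(\exists x\,\psi)\to\psi(x_n/x)&\text{if task $n$ is }\psi,\\
\pi_\iota(z_j,z_k,z_n)&\text{if task $n$ is }(\iota,j,k),
\end{cases}
\qquad \gamma_n:=\eta_n\wedge\theta(z_n/z).
\]
The free variables of $\gamma_n$ belong to $z_0,\dots,z_n$.

\medskip\noindent\emph{Claim. Let $\alpha$ be first-order with free variables
among $z_0,\dots,z_{n-1}$. If $\sigma_{n+1}\vdash\gamma_n\to\alpha$, then
$\sigma_n\vdash\alpha$.}

\medskip
By Lemma~\ref{rows}(a), $\sigma_{n+1}\vdash\eta_n\to\alpha$. If task $n$ is a
formula, Lemma~\ref{rows}(b) gives
$\sigma_n\vdash\forall x_n\exists y_n(\eta_n\to\alpha)$. This first-order
formula implies $\alpha$, because $y_n$ is not free in $\eta_n$, $z_n$ is not
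free in $\alpha$, and $\exists x_n\eta_n$ is valid. If task $n$ is a triple,
Lemma~\ref{rows}(c) gives
$\sigma_n\vdash\forall x\exists y\exists z_n\,\alpha$, and the prefix is
vacuous. This proves the claim.

\medskip
Suppose that $\{\neg\phi,\gamma_0,\dots,\gamma_{n-1}\}$ were unsatisfiable for
some $n$. Then
\[ \gamma_{n-1}\to(\gamma_{n-2}\to\cdots(\gamma_0\to\phi)\cdots) \]
would be valid, and hence derivable from $\sigma_n$. Applying the claim $n$
times would give $\sigma\vdash\phi$, contrary to assumption. By compactness
there are therefore a model $M$ and an assignment $s$ to all the rows that
satisfy $\neg\phi$ and every $\gamma_n$.

Let $R=\{s(z_n)\mid n\ge0\}$, and let $N$ be the set of elements occurring in
tuples of $R$. Every element of $N$ is the value of a variable of some row. So
the tasks of the first kind ensure the following.
\begin{quote}
If a formula $\psi(x)$ with parameters in $N$ is satisfiable in $M$, then it is
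satisfied by some $s(x_n)$.
\end{quote}
Since $x$ is nonempty, the Tarski--Vaught test shows that $N$ is an elementary
substructure of $M$. Thus $\phi$ is false in $N$, and every $\gamma_n$ holds in
$N$ under $s$.

It remains to check (R1)--(R3) in $(N,R)$. The conjuncts $\theta(z_n/z)$ give
(R1). The displayed property, applied to $x=a$ for each tuple $a$ from $N$,
gives (R2). The tasks $(\iota,j,k)$ give (R3). Hence $\sigma$ is true in $N$.
\end{proof}

Hannula's theorem now follows.

\begin{theorem}\label{main}
For every set $T$ of sentences of independence logic and every first-order
formula $\phi$, over any vocabulary,
\[ T\vdash\phi\iff T\models\phi. \]
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{soundness}. Assume $T\models\phi$. The
universal closure of $\phi$ is also a consequence of $T$, and it yields $\phi$
by $\forall$E. So we may assume that $\phi$ is a sentence.

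For each $\tau\in T$, write down (R1)--(R3) for a normal sentence equivalent to
$\tau$, using a new relation symbol for each $\tau$. Together these first-order
sentences imply $\phi$. By compactness finitely many of them do, so
$T_0\models\phi$ for some finite $T_0\sub T$. Choose a normal sentence $\sigma$
with $\bigwedge T_0\rhd\sigma$. Then $T\vdash\sigma$ and $\sigma\models\phi$,
and Proposition~\ref{model} gives $\sigma\vdash\phi$.
\end{proof}

\section{An example and open questions}

\begin{example}
Let $\sigma=\forall x\exists y(y\perp y\wedge E(x,y))$. Two applications of
Lemma~\ref{rows}(b) give
$\sigma\vdash\forall x_0\exists y_0\forall x_1\exists y_1\,\sigma_2$. By (a),
$\sigma_2\vdash E(x_1,y_1)$. For the atom $y\perp y$, the formula
$\pi_\iota(z_0,z_1,z_2)$ says $y_0y_1=y_2y_2$, so $\sigma_2\vdash y_0=y_1$ by
(c). Therefore
\[ \sigma\vdash\forall x_0\exists y_0\forall x_1\exists y_1
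(E(x_1,y_1)\wedge y_0=y_1), \]
and $\exists y\forall x\,E(x,y)$ follows in first-order logic.
\end{example}

The completeness proof never used reflexivity of inclusion, projection and
permutation, associativity of disjunction, or rule 4. So Theorem~\ref{main}
remains true when these four rules are deleted. We leave two questions.
\begin{itemize}
\item Can any further rule be deleted? In particular, is rule 6 needed for
first-order consequences?
\item The formulas $\sigma_n$ rely on inclusion atoms, which dependence logic
cannot define. Is there an equally short substitute for Lemma~\ref{rows} in the
system of \cite{KV}?
\end{itemize}

\end{document}
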